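# A short proof that ℓ_p embeds in every infinite-dimensional Lipschitz free p-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albiac, Ansorena, Cúth and Doucha proved that the Lipschitz free $p$-space $\mathcal F_p(M)$ contains $\ell_p$ for every infinite $p$-metric space $M$ and every $0<p\le1$. We derive this from one elementary inequality about disjoint balls, using only the definition of $\mathcal F_p(M)$. The proof works on any infinite discrete subset of $M$. The method also answers two questions from their paper: $\mathcal F_p(M)$ always contains $\ell_p(\operatorname{dens}M)$, and it contains $\ell_p$ isometrically if $M$ has an accumulation point.

## 1. Introduction

Fix $0<p\le1$. A *$p$-metric* on $M$ is a function $d$ such that
$$\rho:=d^{\,p}$$
is a metric. Given a base point $0\in M$, the Lipschitz free $p$-space $\mathcal F_p(M)$ [2, 5] is the real $p$-Banach space densely spanned by vectors $\delta_u$, $u\in M$, with $\delta_0=0$ and $\|\delta_u-\delta_v\|=d(u,v)$, that has the following universal property.

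> **(U)** If $X$ is a $p$-Banach space and $f\colon(M,d)\to X$ is $L$-Lipschitz, there is a linear map $T\colon\mathcal F_p(M)\to X$ with $\|T\|\le L$ and $T\delta_u=f(u)-f(0)$ for all $u$.

The main theorem of [1] is the following. All numbering from [1] follows its arXiv version.

**Theorem** ([1, Theorem 3.1]). *If $M$ is an infinite $p$-metric space, then $\mathcal F_p(M)$ contains a subspace isomorphic to $\ell_p$.*

### Previous results

For $p=1$ the theorem is due to Cúth, Doucha and Wojtaszczyk [6], whose copy of $\ell_1$ is complemented. Hájek and Novotný [9] obtained a complemented copy of $\ell_1(\operatorname{dens}M)$, where $\operatorname{dens}$ is the density character. Cúth and Johanis [7] obtained an isometric copy of $\ell_1$ when $M$ has an accumulation point. These proofs use scalar Lipschitz functions, and for $p<1$ all such functions may be constant.

For $p<1$, the simplest proof I know in the literature is the original one. It treats discrete and non-discrete spaces by two different constructions, through six auxiliary results.

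Two later results are related, but have much longer proofs.

- Albiac and Ansorena [3] proved that $\mathcal F_p(N)$ embeds canonically in $\mathcal F_p(M)$ whenever $N\subset M$. This reduces the theorem to finding a good subset $N$. Their proof uses a reduction to trees, Nagata dimension and Whitney covers.
- Using [3], Albiac, Ansorena and Cúth [4] proved that $\mathcal F_p(M)$ is $\ell_p$-saturated if $M$ is $q$-metric for some $q\in(p,1]$. This hypothesis excludes general $p$-metric spaces.

### What is new

Section 2 is a complete proof of the theorem by a single construction. It needs no completion, no lacunary sequence, no gluing lemma and no separate argument for discrete spaces. Section 3 compares it with the original proof and credits its ingredients.

Section 4 is not needed for the theorem. It derives the following from the same argument.

- $\ell_p(\operatorname{dens}M)$ embeds in $\mathcal F_p(M)$. This was left open after Theorem 3.1 of [1].
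- $\ell_p$ embeds isometrically if the completion of $M$ has an accumulation point. This answers Question 5.3 of [1].
- The companion Theorems 2.1 and 3.3 of [1] have short proofs, the first with the same constant and the second with a better one.

I have not found the first two statements in the literature for $p<1$.

## 2. The proof

**Lemma 1 (packing inequality).** *Let $N\subset M$, and let $r_x\ge0$, $x\in N$, satisfy $r_x+r_y\le\rho(x,y)$ for $x\ne y$. Then, for all finitely supported scalars $(c_x)_{x\in N}$ with sum zero,*
$$\sum_x r_x|c_x|^p\le\Big\|\sum_x c_x\delta_x\Big\|^p .$$

*Proof.* Put $h_x(u)=\max\{r_x-\rho(u,x),0\}$. If $x\ne y$ and both $h_x(u)$ and $h_y(v)$ are positive, then
$$h_x(u)+h_y(v)\le\rho(x,y)-\rho(u,x)-\rho(v,y)\le\rho(u,v).\tag{1}$$
Taking $u=v$ shows that at most one $h_x$ is nonzero at any point. Hence
$$\sum_x|h_x(u)-h_x(v)|\le\rho(u,v)\qquad(u,v\in M).\tag{2}$$
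Indeed, each term is at most $\rho(u,v)$, and if more than one term is nonzero, the sum has the form (1).

Let $X$ be the $\ell_p$-sum of copies of $L_p(0,\infty)$, one for each $x\in N$. Define
$$f\colon M\to X,\qquad f(u)=\big(\mathbf 1_{(0,\,h_x(u))}\big)_{x\in N}.$$
Then $\|f(u)-f(v)\|^p$ is the left side of (2), so $f$ is $1$-Lipschitz for $d$. For $x\in N$, the vector $f(x)$ equals $\mathbf 1_{(0,r_x)}$ in coordinate $x$ and vanishes in all other coordinates. By (U),
$$\Big\|\sum_x c_x\delta_x\Big\|^p\ge\Big\|\sum_x c_xf(x)\Big\|^p=\sum_x r_x|c_x|^p.\qquad\blacksquare$$

**Lemma 2.** *Let $x\mapsto x'$ be any map defined on an infinite set $N$, with $x'\ne x$ for all $x$. Then there is $\Gamma\subset N$ with $|\Gamma|=|N|$ that is* free, *meaning that $x'\notin\Gamma$ for all $x\in\Gamma$.*

*Proof.* By Zorn's lemma there is a maximal free set $A\subset N$. The set $B=\{x\in N:x'\in A\}$ is disjoint from $A$, so it is free too. By maximality, $N\subset A\cup\{a':a\in A\}\cup B$. Hence $|A|=|N|$ or $|B|=|N|$. $\blacksquare$

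**Proof of the Theorem.** Let $N\subset M$ be any infinite subset that is discrete in its relative topology. (If $M$ itself is not discrete, take a convergent sequence of distinct points and omit its limit.) The radii
$$r_x=\tfrac12\,\rho(x,N\setminus\{x\})>0$$
satisfy the hypothesis of Lemma 1.

Fix $K>2$, and for each $x\in N$ choose $x'\in N\setminus\{x\}$ with $\rho(x,x')\le Kr_x$. Take $\Gamma$ from Lemma 2 and consider the unit vectors
$$m_x=\frac{\delta_x-\delta_{x'}}{d(x,x')},\qquad x\in\Gamma.$$
Expand a finite sum $\sum_{x\in\Gamma}a_xm_x$. Because $\Gamma$ is free, the coefficient of $\delta_x$ is $a_x/d(x,x')$ for every $x\in\Gamma$. Lemma 1 and the $p$-triangle inequality therefore give
$$\frac1K\sum_{x\in\Gamma}|a_x|^p\le\sum_{x\in\Gamma}\frac{r_x}{\rho(x,x')}|a_x|^p\le\Big\|\sum_{x\in\Gamma}a_xm_x\Big\|^p\le\sum_{x\in\Gamma}|a_x|^p.\tag{3}$$
So the closed span of the $m_x$ is $K^{1/p}$-isomorphic to $\ell_p(\Gamma)$, and $|\Gamma|=|N|$ is infinite. $\blacksquare$

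## 3. Comparison and credit

For discrete $M$, the proof in [1] uses scalar functions (Lemma 2.7 and Theorem 2.8 there). For non-discrete $M$ it takes four steps:

1. It extracts a lacunary sequence with monotone radii (Lemma 2.12).
2. It builds bumps with values in $L_p(\mathbb R)$ (Lemma 3.7).
3. It adds the bumps, after placing $M$ in a linear space so as to use the connectedness of segments (Lemma 3.6). This costs a factor $2^{1/p-1}$.
4. It uses the monotonicity and the gaps of the radii to send differences of consecutive points to long disjoint intervals (Proposition 3.8).

In that argument all bumps take values in the *same* copy of $L_p$. Their centres can be told apart only by their radii, which must therefore differ substantially. This is impossible in, for example, an infinite equilateral space, so a second construction is required.

We give each ball *its own* copy of $L_p$. The radii then need no ordering or gaps, the Lipschitz estimate is the triangle inequality (1), and no constant is lost. Thus any discrete set will do.

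The selection in Lemma 2 is also needed in the discrete case of [1]. The proof of Theorem 2.8 there picks near neighbours arbitrarily, whereas Lemma 2.7 requires that no chosen neighbour be one of the centres.

The ingredients have the following sources.

- Tent functions on disjoint balls are used for $p=1$ in [6, 7].
- Composing them with $s\mapsto\mathbf 1_{(0,s)}\in L_p$ is the idea of [1].
- Maps into $\ell_p$-sums with disjointly supported coordinates occur in [1, Lemma 2.7] and in [4].
- Pairing points with near neighbours occurs in [1] and, for finite spaces, in [8].
- Lemma 2 is the simplest case of the classical free set theorems.
- Lemma 1 is an analogue of the disc-packing lower bound for minimum-cost matchings [12].

## 4. Further consequences

Throughout this section $M$ is an infinite $p$-metric space and $\kappa=\operatorname{dens}M$.

### 4.1. Nonseparable spaces

**Corollary 3.** *For every $\varepsilon>0$, the space $\mathcal F_p(M)$ has a subspace $(1+\varepsilon)$-isomorphic to $\ell_p(\kappa)$.*

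*Proof.* Every infinite metric space has a discrete subset whose cardinality equals its density. This classical fact [10, Theorem 8.1] is also used in [1], and we prove it below for completeness. With such a subset as $N$, inequality (3) gives an isomorphic embedding
$$S\colon\ell_p(\Gamma)\to\mathcal F_p(M),\qquad Se_x=m_x,\qquad|\Gamma|=\kappa.$$

James's blocking argument [11] (compare [1, Theorem 3.9]) improves the constant. For $A\subset\Gamma$ with $|A|=\kappa$, let $c(A)\in[1/K,1]$ be the infimum of $\|Sb\|^p$ over unit vectors $b\in\ell_p(A)$. Let $c=\sup_Ac(A)$ and fix $t>1$. Choose $A$ with $c(A)>c/t$, and split it into $\kappa$ sets $A_i$ of cardinality $\kappa$. Choose unit vectors $b_i\in\ell_p(A_i)$ with $\|Sb_i\|^p<tc$. Then
$$\frac ct\sum_i|a_i|^p\le\Big\|\sum_i a_iSb_i\Big\|^p\le tc\sum_i|a_i|^p,$$
and it suffices to take $t$ close to $1$. $\blacksquare$

*Proof of the classical fact.* The case $\kappa=\aleph_0$ was covered in Section 2, so let $\kappa>\aleph_0$. In any metric space, a union over $n$ of maximal $1/n$-separated sets is dense. This has two consequences. First, a space of density greater than $\lambda\ge\aleph_0$ has a separated subset of cardinality greater than $\lambda$. Second, either $M$ has a separated subset of cardinality $\kappa$, and we are done, or $\kappa=\sup_n\kappa_n$ for some infinite cardinals $\kappa_n<\kappa$.

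In the latter case put $V_1=M$. Given $V_n$ of density at least $\kappa$, choose $\varepsilon_n>0$ and an $\varepsilon_n$-separated subset of $(V_n,\rho)$ of cardinality greater than $\kappa_n$. Split it into two parts of equal cardinality. No point is within $\varepsilon_n/3$ of both parts. So for one part $D_n$, the set
$$V_{n+1}=\{u\in V_n:\rho(u,D_n)>\varepsilon_n/3\}$$
still has density at least $\kappa$.

The set $\bigcup_nD_n$ has cardinality $\kappa$. It is discrete, since a point of $D_n$ is at distance at least $\min_{k\le n}\varepsilon_k/3$ from all its other points. $\blacksquare$

### 4.2. Complemented copies

**Corollary 4** ([1, Theorem 2.1]). *Suppose that $d$ is a metric, or that $M$ has $\kappa$ isolated points. For every $C>2^{1/p}$ there are operators $S\colon\ell_p(\kappa)\to\mathcal F_p(M)$ and $P\colon\mathcal F_p(M)\to\ell_p(\kappa)$ with $PS=\mathrm{Id}$, $\|S\|\le1$ and $\|P\|\le C$.*

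*Proof.* In both cases we choose a free set $\Gamma$ of cardinality $\kappa$ and put $Se_x=m_x$. By (U), it suffices to find a $C$-Lipschitz map $F\colon M\to\ell_p(\Gamma)$ with
$$F(x)=d(x,x')e_x\quad\text{and}\quad F(x')=0\qquad(x\in\Gamma).\tag{4}$$

Suppose $d$ is a metric. Use the construction of Section 2 with $|N|=\kappa$ and $K=C^p$. Put $s_x=\frac12d(x,N\setminus\{x\})$, so that $d(x,x')\le2^{1-1/p}Cs_x$. Let $g_x(u)=\max\{s_x-d(u,x),0\}$.

By (2) applied to the metric $d$, the vector $(g_x(u)-g_x(v))_x$ has $\ell_1$-norm at most $d(u,v)$. It has at most two nonzero entries, so its $\ell_p$-norm is at most $2^{1/p-1}d(u,v)$. Hence
$$F(u)=\big(d(x,x')\,g_x(u)/s_x\big)_{x\in\Gamma}$$
is $C$-Lipschitz. It satisfies (4) because $\Gamma$ is free.

In the other case, let $N$ be the set of isolated points. For $x\in N$ choose $x'\in M\setminus\{x\}$ with $\rho(x,x')\le\frac12C^p\rho(x,M\setminus\{x\})$, and take $\Gamma$ from Lemma 2. Put $F(x)=d(x,x')e_x$ on $\Gamma$ and $F=0$ elsewhere. Then (4) holds. For $u\ne v$, both $\|F(u)\|^p$ and $\|F(v)\|^p$ are at most $\frac12C^p\rho(u,v)$, so $F$ is $C$-Lipschitz. $\blacksquare$

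### 4.3. Copies given by subsets, and isometric copies

Lipschitz maps into $p$-Banach spaces extend to the completion with the same constant. So, by (U), a space and its completion have canonically isometric free $p$-spaces. Changing the base point also gives a canonical isometry.

The next result is Theorem 3.3 of [1], with the constant $2^{1/p-1}t$ improved to $t$.

**Corollary 5.** *Suppose $M$ is unbounded or its completion has an accumulation point. For every $t>1$ there is a countably infinite $N\subset M$ such that $\mathcal F_p(N)$ is $t$-isomorphic to $\ell_p$, and the canonical map $J\colon\mathcal F_p(N)\to\mathcal F_p(M)$ satisfies $\|J\mu\|\ge\|\mu\|/t$.*

*Proof.* Let $o$ be any point of $M$ in the first case, and an accumulation point in the second. Write $|x|=\rho(x,o)$ and $\theta=t^{-p}<1$. Choose $x_n\in M\setminus\{o\}$ with $|x_n|$ tending to $\infty$ or to $0$ so fast that
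$$\big||x_n|-|x_k|\big|\ge\theta\,(|x_n|+|x_k|)\qquad(n\ne k).$$
Lemma 1 applies to $N_0=\{o,x_1,x_2,\dots\}$ with $r_x=\theta|x|$. For a finite sum $\mu=\sum_na_n(\delta_{x_n}-\delta_o)/d(x_n,o)$ in $\mathcal F_p(N_0)$ it gives
$$\theta\sum_n|a_n|^p\le\|J\mu\|^p\le\|\mu\|^p\le\sum_n|a_n|^p.$$
Such sums are dense in $\mathcal F_p(N_0)$. Take $N=N_0\cap M$, which is dense in $N_0$. $\blacksquare$

Because Lemma 1 loses no constant, the radii that Cúth and Johanis chose for $p=1$ [7, proof of Theorem 5] now work for every $p$.

**Corollary 6.** *If the completion of $M$ has an accumulation point, then $\mathcal F_p(M)$ contains $\ell_p$ isometrically.*

*Proof.* We may assume that $o\in M$ is an accumulation point. Write $|x|=\rho(x,o)$ and
$$g(x,y)=\tfrac12\big(|x|+|y|-\rho(x,y)\big),$$
so that $0\le g(x,y)\le\min\{|x|,|y|\}$.

Suppose that $g(x,y)=0$ for all distinct $x,y$ in some ball $N$ around $o$. Then Lemma 1 applies with $r_x=|x|$. It shows that the infinitely many vectors $(\delta_x-\delta_o)/d(x,o)$, $x\in N\setminus\{o\}$, span $\ell_p(N\setminus\{o\})$ isometrically.

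Otherwise, choose recursively pairs $x_n\ne y_n$ with
$$g_n:=g(x_n,y_n)>0\qquad\text{and}\qquad|x_k|,|y_k|\le g_n/2\quad(k>n).$$
All these points are distinct, since $|x_n|,|y_n|\ge g_n$. For $u\in\{x_n,y_n\}$ put $r_u=|u|-g_n\ge0$. Then $r_{x_n}+r_{y_n}=\rho(x_n,y_n)$. If $u$ belongs to the $n$th pair and $v$ to a later one, then
$$r_u+r_v\le|u|-g_n+|v|\le|u|-|v|\le\rho(u,v).$$
So Lemma 1 applies, and for finite sums it gives
$$\sum_n|a_n|^p=\sum_n\frac{r_{x_n}+r_{y_n}}{\rho(x_n,y_n)}|a_n|^p\le\Big\|\sum_na_n\frac{\delta_{x_n}-\delta_{y_n}}{d(x_n,y_n)}\Big\|^p\le\sum_n|a_n|^p.\qquad\blacksquare$$
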